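# Regularity of Order-Two Recursion Schemes Is Not Primitive Recursive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for safe recursion schemes of order two, and for deterministic order-two pushdown automata, (1) the regularity problem is Ackermann-hard and (2) no primitive recursive function bounds the size of an equivalent finite automaton when one exists. The same reduction shows that regularity at order two contains the Skolem problem. We do not settle whether the problem is decidable.

## 1 Introduction

Recursion schemes are typed functional programs that generate infinite trees. They underlie higher-order model checking [11, 14], and the safe ones correspond to deterministic higher-order pushdown automata [11]. The simplest trees they generate are the *regular* ones, which have finitely many distinct subtrees. Can one recognize that a given scheme generates a regular tree, and how large can the finite description of that tree be? At order one the answers are classical. Stearns [17] showed that regularity of deterministic pushdown automata is decidable. Valiant [18] gave doubly exponential bounds on both the running time and the size of the finite automaton, and the size must be doubly exponential in general [12]. In this paper we show that at order two neither quantity has a primitive recursive bound.

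Little is known about regularity above order one. Order-two schemes generate all morphic words, and ultimate periodicity of these is decidable [7, 13]. Jančar [10] decided finiteness up to bisimilarity for nondeterministic pushdown automata and noted that its status at order two is unclear. The closest result is due to Broadbent and Göller [4]: already for deterministic order-two automata it is undecidable whether *some reachable configuration* is bisimilar to an automaton of lower order. This does not address regularity of the given automaton, which requires all reachable configurations to behave regularly. Recently, Xiao and Sun [19] proved that equivalence of schemes is undecidable at order four. For regularity at order two, the only lower bounds we know of are the elementary ones inherited from model checking.

Our proof reduces from the termination of counter programs whose guards are disequalities. The scheme follows all sequences of transitions, whether or not their guards hold. Along each sequence it maintains two tree contexts with the following properties:

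1. While all guards hold, the contexts yield different trees, and these trees agree up to ever larger depth.
2. Once a guard fails, the contexts are equal forever, and the tree built from them stops changing although the counters go on changing.

An infinite run then produces infinitely many subtrees, and a terminating program produces finitely many. The idea of a register that vanishes at the first wrong step comes from lower bounds for polynomial automata [2, 3]. Xiao and Sun [19] implement such a register in recursion schemes by comparing Church numerals, and we follow them in storing an integer as a pair of natural numbers. What is new here is a register of this kind that needs only order two and that hides the counters once it has vanished.

Our second result is an explicit family of schemes of size $O(k^2)$ whose trees are regular and have Ackermannian many distinct subtrees.

All our schemes are safe, use only two terminal symbols, and generate trees without undefined nodes. The results are lower bounds. They rule out any primitive recursive extension of the theorems of Stearns and Valiant to order two, but they leave decidability open.

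## 2 Preliminaries

Let $[r]=\{1,\dots,r\}$. We fix the ranked alphabet $\Delta=\{f,a\}$, where $f$ has rank two and $a$ has rank one. A *tree* is a finite or infinite ordered tree over $\Delta\cup\{\bot\}$, where $\bot$ has rank zero. It is *total* if $\bot$ does not occur in it. The root has depth $0$. We write $s\equiv_n t$ if $s$ and $t$ have the same nodes and labels at all depths smaller than $n$. In particular, $s\equiv_0 t$ always holds. By $\#t$ we denote the number of distinct subtrees of $t$, and $t$ is *regular* if $\#t$ is finite. Every finite graph that unfolds to $t$ has at least $\#t$ nodes.

We also use trees with variables as leaves. A *context* is a possibly infinite total tree over $\Delta\cup\{x\}$ in which the variable $x$ occurs, but not at the root. For a context $\alpha$, the tree $\alpha(t)$ is obtained by replacing every $x$ by $t$, and we identify $\alpha$ with the function $t\mapsto\alpha(t)$. For contexts $\alpha,\beta$ we write $\alpha\beta$ for the context $\alpha(\beta)$. The least depth of an occurrence of $x$ in $\alpha$ is denoted by $\delta(\alpha)$. Thus $\delta(\alpha)\ge1$ and $\delta(\alpha\beta)=\delta(\alpha)+\delta(\beta)$.

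The next two lemmas are standard (see [5], and [10] for the use of Lemma 2 to witness non-regularity). Their proofs are in the Appendix.

**Lemma 1.** *Let $\alpha$ be a context and let $s,t$ be trees.*

1. *If $\alpha(s)=\alpha(t)$, then $s=t$.*
2. *If $s\equiv_n t$, then $\alpha(s)\equiv_{n+\delta(\alpha)}\alpha(t)$.*
3. *Exactly one tree $t$ satisfies $\alpha(t)=t$. It is total, and we denote it by $\mathrm{fix}(\alpha)$.*
4. *Substituting regular trees for the variables of a regular tree gives a regular tree. If $\alpha$ is regular, then so is $\mathrm{fix}(\alpha)$.*

**Lemma 2.** *If a tree $t$ has distinct subtrees $s,s'$ with $s\equiv_n s'$, then $\#t\ge n+2$.*

### 2.1 Recursion Schemes

Types are built from the ground type $o$ with $\to$. The order of $o$ is $0$, and the order of $\tau\to\tau'$ is $\max\{\mathrm{ord}(\tau)+1,\mathrm{ord}(\tau')\}$. We need the two order-one types
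$$\tau_1=o\to o\qquad\text{and}\qquad\tau_2=o\to o\to o.$$
The terminals are typed by $a:\tau_1$ and $f:\tau_2$.

A *scheme* $G$ consists of finitely many typed nonterminals, among them a start symbol $S:o$. Each nonterminal $F$ has exactly one rule $F\,y_1\cdots y_n\to e$. Here $e$ is an applicative term of type $o$ over the terminals, the nonterminals and the parameters $y_1,\dots,y_n$. The *order* of $G$ is the largest order of a nonterminal. The scheme is *safe* [11] if the following hold:

- In every type, the arguments are listed by non-increasing order.
- No subterm that occurs as an argument contains a parameter whose order is smaller than its own.

Rewriting from $S$ generates in the limit the *value tree* $[\![G]\!]$. We use its usual denotational description [6]. Terms of type $o$ denote trees, terms of other types denote continuous functions, terminals denote the tree constructors, every rule holds as an equation, and $[\![G]\!]$ is the denotation of $S$. The *regularity problem* asks whether $[\![G]\!]$ is regular.

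The context
$$\Omega=f(x,f(x,f(x,\dots)))$$
is used throughout the paper. It is a regular infinite comb in which every tooth is $x$.

**Example 1.** Consider the rules
$$\begin{aligned}
S&\to H\,a, & H\,X&\to f\,(\mathit{Fix}\,X)\,(H\,(\mathit{Dup}\,X)),\\
\mathit{Comb}\,y&\to f\,y\,(\mathit{Comb}\,y), & \mathit{Dup}\,X\,x&\to X\,(\mathit{Comb}\,(X\,x)),\\
\mathit{Fix}\,X&\to X\,(\mathit{Comb}\,(\mathit{Fix}\,X)).
\end{aligned}$$
The nonterminal $\mathit{Comb}$ denotes $\Omega$. If $X$ denotes a context $\alpha$, then $\mathit{Fix}\,X$ denotes $\mathrm{fix}(\alpha\Omega)$ and $\mathit{Dup}\,X$ denotes $\alpha\Omega\alpha$. The argument of $H$ therefore grows at every call. Since $(\alpha\Omega\alpha)\Omega=(\alpha\Omega)(\alpha\Omega)$, however, all calls of $\mathit{Fix}$ yield the same tree. Hence the value tree is regular.

## 3 From Counter Programs to Recursion Schemes

An *affine form* in $k$ variables is a map $v\mapsto c_0+c_1v_1+\dots+c_kv_k$ on $\mathbb N^k$ with $c_0,\dots,c_k\in\mathbb N$. Numbers are written in unary.

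**Definition 1.** A *program* $P$ with $k$ counters consists of a finite set $Q$ of states, an initial configuration $(q_0,v_0)\in Q\times\mathbb N^k$, and, for each state, a list of $r\geq1$ transitions. A *transition* is a tuple $(g,h,U,q')$, where $g,h$ are affine forms, $U=(U_1,\dots,U_k)$ is a tuple of affine forms, and $q'\in Q$. It is *enabled* at $v$ if $g(v)\ne h(v)$, and it leads to the configuration $(q',U(v))$. The program *terminates* if no infinite sequence of enabled transitions starts at $(q_0,v_0)$.

The guard $0\ne1$ always holds, and the guard $0\ne0$ never does. Requiring the same number $r$ of transitions in every state is thus no restriction.

A *path* is a word $\sigma\in[r]^*$. Taking the listed transitions one after the other, and ignoring their guards, leads from $(q_0,v_0)$ to a configuration $(q_\sigma,v_\sigma)$. The path is *legal* if each of its transitions is enabled when it is taken. By König's lemma, $P$ terminates if and only if it has finitely many legal paths.

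We represent a number $n$ by the following function of two trees:
$$\kappa_0(y,w)=w,\qquad \kappa_{n+1}(y,w)=f(y,\kappa_n(y,w)).$$
Note that $\kappa_{m+n}(y,w)=\kappa_m(y,\kappa_n(y,w))$. To compare numbers we use
$$K_n(y,z)=\kappa_n\big(y,f(z,\Omega(y))\big).$$
This is the infinite comb in which tooth number $n$, counted from $0$, is $z$, and all other teeth are $y$.

**Lemma 3.** *For all trees $s,t$ and all $c,d\in\mathbb N$ we have $K_c(s,s)=\Omega(s)$. Moreover, $K_c(s,t)=K_d(s,t)$ if and only if $c=d$ or $s=t$.*

*Proof.* All teeth of $K_c(s,s)$ equal $s$. This gives the first claim and the "if" direction of the second. If $c\ne d$, then tooth $c$ is $t$ in $K_c(s,t)$ and $s$ in $K_d(s,t)$. ∎

So a pair of trees can record whether a guard has failed. The next example shows why this is not yet enough.

**Example 2.** Suppose that we keep a pair $(s,t)$ of trees and replace it by $(K_c(s,t),K_d(s,t))$ at every guard $c\ne d$. After the first failure the pair has the form $(s,s)$, and from then on the counter values have no influence on it. But the following pairs consist of the trees $\Omega(s),\Omega\Omega(s),\dots$. If the leftmost branch of $s$ contains an $a$, these trees are pairwise distinct. Illegal paths would then create infinitely many subtrees.

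We therefore keep a pair of contexts, and arrange that after a failure they evolve as in Example 1.

**Definition 2.** For contexts $\alpha,\beta$ and $n\in\mathbb N$ let
$$T_n(\alpha,\beta)=\alpha\big(K_n(\alpha,\beta)\big)\qquad\text{and}\qquad D(\alpha)=\mathrm{fix}(\alpha\Omega).$$
The pair $(\alpha,\beta)$ is *separated* if $\alpha(t)\ne\beta(t)$ for every tree $t$.

Both $K_n(\alpha,\beta)$ and $T_n(\alpha,\beta)$ are contexts, and $T_n(\alpha,\beta)(t)=\alpha(K_n(\alpha(t),\beta(t)))$ for every tree $t$.

**Lemma 4.** *Let $\alpha'=T_c(\alpha,\beta)$ and $\beta'=T_d(\alpha,\beta)$.*

1. *If $(\alpha,\beta)$ is separated and $c\ne d$, then $(\alpha',\beta')$ is separated.*
2. *If $c=d$, then $\alpha'=\beta'$.*
3. *If $\alpha=\beta$, then $\alpha'=\beta'$ and $D(\alpha')=D(\alpha)$.*
4. *We have $\delta(\alpha')>\delta(\alpha)$, and $\alpha'(t)\equiv_{\delta(\alpha)}\beta'(t)$ for every tree $t$.*
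5. *There is a tree $s$ such that $\alpha(s)$ and $\beta(s)$ are subtrees of $D(\alpha')$.*

*Proof.* (1) Let $t$ be a tree. As $\alpha(t)\ne\beta(t)$ and $c\ne d$, Lemma 3 gives $K_c(\alpha(t),\beta(t))\ne K_d(\alpha(t),\beta(t))$. By Lemma 1(1), applying $\alpha$ keeps these trees distinct.

(2) This holds by definition.

(3) By Lemma 3, $\alpha'=\beta'=\alpha\Omega\alpha$. Hence $\alpha'\Omega=(\alpha\Omega)(\alpha\Omega)$. The tree $D(\alpha)$ is a fixed point of this context, so it equals $D(\alpha')$ by Lemma 1(3).

(4) We have $\delta(\alpha')=\delta(\alpha)+\delta(K_c(\alpha,\beta))>\delta(\alpha)$. Both $\alpha'(t)$ and $\beta'(t)$ arise by applying $\alpha$ to some tree, so Lemma 1(2) applies with $n=0$.

(5) Let $s=\Omega(D(\alpha'))$. Then $D(\alpha')=\alpha'(s)=\alpha(K_c(\alpha(s),\beta(s)))$. The variable $x$ occurs in $\alpha$, and both $y$ and $z$ occur in $K_c(y,z)$. ∎

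### 3.1 Constructing the Scheme

Let $P$ be a program. The scheme $G_P$ has the following five auxiliary nonterminals.

| Type | Rule |
|---|---|
| $\mathit{Comb}:\tau_1$ | $\mathit{Comb}\,y\to f\,y\,(\mathit{Comb}\,y)$ |
| $\mathit{Fix}:\tau_1\to o$ | $\mathit{Fix}\,X\to X\,(\mathit{Comb}\,(\mathit{Fix}\,X))$ |
| $\mathit{Zero}:\tau_2$ | $\mathit{Zero}\,y\,w\to w$ |
| $\mathit{Add}:\tau_2\to\tau_2\to\tau_2$ | $\mathit{Add}\,M\,N\,y\,w\to M\,y\,(N\,y\,w)$ |
| $\mathit{Test}:\tau_2\to\tau_1\to\tau_1\to\tau_1$ | $\mathit{Test}\,N\,X\,Y\,x\to X\,\big(N\,(X\,x)\,(f\,(Y\,x)\,(\mathit{Comb}\,(X\,x)))\big)$ |

Let $N_1,\dots,N_k$ be parameters of type $\tau_2$. For an affine form $e$ with coefficients $c_0,\dots,c_k$, let $\ulcorner e\urcorner$ be a term that uses $\mathit{Add}$ to combine $c_0$ copies of $f$ and $c_j$ copies of $N_j$ for each $j\in[k]$. If all coefficients are $0$, let $\ulcorner e\urcorner=\mathit{Zero}$. A number is treated as a constant form. For $r+1$ terms or trees we abbreviate
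$$\langle t_0,\dots,t_r\rangle=f(t_0,f(t_1,\dots f(t_{r-1},t_r)\dots)).$$

For each $q\in Q$ there is a nonterminal $F_q$ with the rule
$$F_q\,X\,Y\,N_1\cdots N_k\to\langle\,\mathit{Fix}\,X,\ e_1,\dots,e_r\,\rangle,$$
where $X,Y:\tau_1$. If the $i$-th transition of $q$ is $(g,h,U,q')$, then
$$e_i=F_{q'}\ \big(\mathit{Test}\,\ulcorner g\urcorner\,X\,Y\big)\ \big(\mathit{Test}\,\ulcorner h\urcorner\,X\,Y\big)\ \ulcorner U_1\urcorner\cdots\ulcorner U_k\urcorner .$$
The start rule is
$$S\to F_{q_0}\ a\ \mathit{Comb}\ \ulcorner v_{0,1}\urcorner\cdots\ulcorner v_{0,k}\urcorner .$$

The scheme has order two and can be computed in polynomial time. In every type, the arguments of order one precede those of order zero. Every argument of order one in a right-hand side contains parameters of order one only. Hence $G_P$ is safe.

We associate two contexts with each path. For the empty path let $\alpha_\varepsilon=a(x)$ and $\beta_\varepsilon=\Omega$. If the $i$-th transition of $q_\sigma$ has the guard $g\neq h$, let
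$$\alpha_{\sigma i}=T_{g(v_\sigma)}(\alpha_\sigma,\beta_\sigma)\qquad\text{and}\qquad\beta_{\sigma i}=T_{h(v_\sigma)}(\alpha_\sigma,\beta_\sigma).$$
We write $D_\sigma$ for $D(\alpha_\sigma)$.

**Lemma 5.** *There are total trees $t_\sigma$, for $\sigma\in[r]^*$, such that $t_\varepsilon=[\![G_P]\!]$ and*
$$t_\sigma=\langle D_\sigma,t_{\sigma1},\dots,t_{\sigma r}\rangle.\tag{$*$}$$
*Moreover, every $D_\sigma$ is regular.*

*Proof.* We read the rules as equations. The only solution $t$ of $t=f(y,t)$ is $\Omega(y)$, so $\mathit{Comb}$ denotes $\Omega$. The symbols $\mathit{Zero}$ and $f$ denote $\kappa_0$ and $\kappa_1$, and $\mathit{Add}$ maps $\kappa_m,\kappa_n$ to $\kappa_{m+n}$. Hence $\ulcorner e\urcorner$ denotes $\kappa_{e(v)}$ whenever each $N_j$ denotes $\kappa_{v_j}$. For contexts $\alpha,\beta$, the nonterminal $\mathit{Test}$ maps $\kappa_n,\alpha,\beta$ to $T_n(\alpha,\beta)$. By Lemma 1(3), $\mathit{Fix}$ maps $\alpha$ to $D(\alpha)$.

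Let $t_\sigma$ be the value of $F_{q_\sigma}$ at the arguments $\alpha_\sigma,\beta_\sigma,\kappa_{v_{\sigma,1}},\dots,\kappa_{v_{\sigma,k}}$. The start rule gives $t_\varepsilon=[\![G_P]\!]$, and the rule of $F_{q_\sigma}$ gives $(*)$. Each $D_\sigma$ is total, and in $(*)$ each $t_{\sigma i}$ occurs below the root. By induction on $n$, no $t_\sigma$ contains $\bot$ at a depth smaller than $n$. So all $t_\sigma$ are total.

The trees $a(x)$, $\Omega$ and $K_n(y,z)$ are regular. By Lemma 1(4) and induction on $|\sigma|$, so are $\alpha_\sigma$, $\beta_\sigma$ and $D_\sigma$. ∎

The next two lemmas establish the two properties announced in the Introduction.

**Lemma 6.** *If $P$ has a legal path of length $n\ge1$, then $\#[\![G_P]\!]\ge n+2$.*

*Proof.* Let $\sigma=\rho i$ be such a path. The pair $(\alpha_\varepsilon,\beta_\varepsilon)$ is separated because its two roots have different labels. By Lemma 4(1), $(\alpha_\sigma,\beta_\sigma)$ is separated as well.

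By Lemma 4(5), there is a tree $s$ such that $\alpha_\sigma(s)$ and $\beta_\sigma(s)$ are subtrees of $D_{\sigma1}$. This does not require $\sigma1$ to be legal. By $(*)$ they are subtrees of $[\![G_P]\!]$, and they are distinct.

Since $\delta(\alpha_\varepsilon)=1$, Lemma 4(4) gives $\delta(\alpha_\rho)\ge|\rho|+1=n$, and then also $\alpha_\sigma(s)\equiv_n\beta_\sigma(s)$. The claim follows from Lemma 2. ∎

**Lemma 7.** *If the path $\sigma$ is not legal, then $t_\sigma$ is regular.*

*Proof.* Some transition of $\sigma$ is not enabled when it is taken. By Lemma 4(2), the two contexts are equal after this transition. By Lemma 4(3) they stay equal, so $\alpha_\sigma=\beta_\sigma$. Applying Lemma 4(3) repeatedly, we get $D_{\sigma\rho}=D_\sigma$ for all $\rho\in[r]^*$.

Let $R$ be the fixed point of the context $\langle D_\sigma,x,\dots,x\rangle$. It is regular by Lemmas 5 and 1(4). We show by induction on $n$ that $t_{\sigma\rho}\equiv_nR$ for all $\rho$. The case $n=0$ is trivial. For the induction step, $(*)$ gives
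$$t_{\sigma\rho}=\langle D_\sigma,t_{\sigma\rho1},\dots,t_{\sigma\rho r}\rangle\equiv_{n+1}\langle D_\sigma,R,\dots,R\rangle=R .$$
Hence $t_\sigma=R$. ∎

**Theorem 1.** *From a program $P$ one can construct in polynomial time a safe order-two scheme $G_P$ over $\Delta$, with a total value tree, such that $[\![G_P]\!]$ is regular if and only if $P$ terminates.*

*Proof.* If $P$ does not terminate, it has legal paths of every length, and $[\![G_P]\!]$ is not regular by Lemma 6.

If $P$ terminates, then for some $n$ no path of length $n$ is legal. By Lemma 7, $t_\sigma$ is regular for all paths of length $n$. By $(*)$ and the regularity of the trees $D_\sigma$, downward induction on $|\sigma|$ shows that $t_\varepsilon$ is regular. ∎

**Example 3.** Let $P$ have one state, one counter $z$, and one transition with the guard $z\ne2$ and the update $z:=z+1$. If $z$ starts at $0$, then the legal paths are $\varepsilon$, $1$ and $11$, and
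$$[\![G_P]\!]=f\big(D_\varepsilon,f(D_1,f(D_{11},\Omega(D_{111})))\big).$$
The counter keeps growing, but none of its later values is visible in this regular tree. If $z$ starts at $3$, then every path is legal and the tree is not regular.

We now apply Theorem 1. Let $A_0(n)=n+1$ and $A_{i+1}(n)=A_i^{\,n+1}(n)$, where the exponent denotes iteration. Each $A_i$ is increasing, and the Ackermann function $A(n)=A_n(n)$ eventually exceeds every primitive recursive function. A problem is *Ackermann-hard* if every problem decidable in time $A(p(n))$, for some primitive recursive $p$, reduces to it by a primitive recursive many-one reduction [15]. Such a problem has no algorithm with primitive recursive running time.

A *reset machine* is a nondeterministic finite-state machine with counters over $\mathbb N$ and a given initial configuration. Each transition increments a counter, resets a counter to zero, or decrements a counter. A decrement is possible only if the counter is positive. These machines are a sequential form of reset Petri nets.

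**Proposition 1** ([16], see also [15])**.** *It is Ackermann-hard to decide whether all runs of a given reset machine are finite.*

**Theorem 2.** *The regularity problem for safe order-two schemes is Ackermann-hard. This holds already over the alphabet $\Delta$ and for total value trees.*

*Proof.* We translate a reset machine into a program with the same states. Each counter is represented by two counters $p,m$ and has the value $p-m$. Initially $p$ holds its value and $m=0$.

- An increment has the guard $0\ne1$ and the update $p:=p+1$.
- A reset has the guard $0\ne1$ and the updates $p:=0$ and $m:=0$.
- A decrement has the guard $p\ne m$ and the update $m:=m+1$.

We pad the lists of transitions using the guard $0\ne0$. Along legal paths we always have $p\ge m$, so $p\ne m$ holds exactly when the represented counter is positive. Thus legal paths correspond to runs of the machine. The claim follows from Proposition 1 and Theorem 1. ∎

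The *Skolem problem* asks whether a given integer linear recurrence sequence has a zero term. Decision procedures for it appeared only in preprints of December 2026, and the one in [1] rests on the arithmetic behind an effective form of Vojta's inequality. Any decision procedure for regularity at order two would have to solve this problem too.

**Corollary 1.** *The Skolem problem reduces to the regularity problem for safe order-two schemes.*

*Proof.* Write the sequence as the first coordinate of $M^nw$, for an integer matrix $M$ and an integer vector $w$. Let $M=M^+-M^-$ and $w=w^+-w^-$, where the four parts have entries in $\mathbb N$. Take a program with one state and one transition, whose counters form two vectors $p,m$ with initial values $w^+,w^-$. The guard is $p_1\ne m_1$, and the update is
$$(p,m):=(M^+p+M^-m,\ M^-p+M^+m).$$
After $n$ steps we have $p-m=M^nw$. So the program terminates if and only if the sequence has a zero term. Now apply Theorem 1. ∎

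## 4 How Large Can a Regular Tree Be?

Lemma 6 turns a terminating program with a long run into a regular tree with many subtrees. We apply it to the usual lexicographic countdown.

For $k\ge1$, the program $P_k$ has one state and the counters $z$ and $p_i,m_i$ for $0\le i\le k$. We write $x_i$ for $p_i-m_i$. Initially $p_k=k+1$ and all other counters are $0$. There are $k+1$ transitions, numbered $0,\dots,k$. Transition $i$ has the guard $p_i\ne m_i$ and performs the simultaneous updates
$$z:=z+1,\qquad m_i:=m_i+1,\qquad p_j:=z+1\ \text{ and }\ m_j:=0\quad\text{for all }j<i .$$
All other counters are unchanged. Note that $z$ counts the steps taken so far.

**Lemma 8.** *The program $P_k$ terminates, and it has a legal path of length at least $A(k)$.*

*Proof.* Along a legal path all $x_i$ are nonnegative, and the vector $(x_k,\dots,x_0)$ decreases lexicographically at every step. Hence $P_k$ terminates.

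Consider a configuration with $x_i\ge1$ and $z=n$. We claim that some sequence of enabled transitions from it uses transition $i$ exactly once, uses no transition with a larger number, and ends with $z\ge A_i(n)$. Such a sequence lowers $x_i$ by exactly one.

For $i=0$, take transition $0$. For $i+1$, first take transition $i+1$. Now $x_i=z=n+1$, so the induction hypothesis can be applied $n+1$ times in a row. As $A_i$ is increasing, we end with
$$z\ge A_i^{\,n+1}(n+1)\ge A_{i+1}(n).$$
This proves the claim.

Initially $x_k=k+1$, so the claim can be applied $k+1$ times with $i=k$. After the first $k$ applications we have $z\ge k$. After the last one we have $z\ge A_k(k)=A(k)$. ∎

**Theorem 3.** *For every $k\ge1$ there is a safe order-two scheme of size $O(k^2)$ whose value tree is regular and has more than $A(k)$ distinct subtrees.*

*Proof.* Take $G_{P_k}$. Its main rule contains $k+1$ calls, each with $2k+5$ arguments of constant size. Its start rule has size $O(k)$, and the other rules are fixed. The value tree is regular by Lemma 8 and Theorem 1. The bound on the number of subtrees follows from Lemmas 8 and 6. ∎

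### Pushdown Automata of Order Two

An order-two pushdown automaton stores a stack of stacks. Besides the usual operations on the topmost stack, it can duplicate or remove that stack. A deterministic such automaton generates a tree if each of its moves is one of the following:

- a silent stack operation, or
- an output move, which emits a symbol $b$ of rank $\ell$ and names one successor state for each of the $\ell$ children.

Knapik, Niwiński and Urzyczyn [11] translate every safe order-two scheme into such an automaton that generates the same tree. The translation is an explicit syntactic one, and in particular it is primitive recursive.

**Theorem 4.** *It is Ackermann-hard to decide whether a deterministic order-two pushdown automaton with $\varepsilon$-moves accepts a regular language. For those that do, no primitive recursive function of the size of the automaton bounds the number of states of the minimal deterministic finite automaton. Both statements hold over an input alphabet of three letters.*

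*Proof.* Let $t$ be a total tree over $\Delta$, and let $\Gamma=\{(f,1),(f,2),(a,1)\}$. A node of $t$ is described by the word over $\Gamma$ that lists the label and the direction taken at each of its proper ancestors. Let $L(t)$ be the set of these words.

Since $t$ has no leaves, $L(t)$ determines $t$. The left quotient of $L(t)$ by the word of a node is $L(s)$, where $s$ is the subtree at that node. All other left quotients are empty. Thus $L(t)$ has exactly $\#t$ nonempty left quotients. It is regular if and only if $t$ is, and in that case its minimal automaton has at least $\#t$ states.

An automaton generating $t$ is turned into a deterministic acceptor of $L(t)$ as follows. Silent moves become $\varepsilon$-moves. An output move for $b$ becomes a move that reads a letter $(b,i)$ and enters the $i$-th successor state. All states are accepting. Applying this to the automata that [11] yields for the schemes of Theorems 2 and 3 proves both statements. ∎

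## 5 Conclusions

We have shown that regularity is Ackermann-hard for safe recursion schemes and deterministic pushdown automata of order two. We have also shown that replacing such a device by a finite automaton can increase its size by more than any primitive recursive function. At order one, both the complexity and the increase in size are at most doubly exponential [18].

Whether regularity at order two is decidable remains open. Equality with a given regular tree is expressible in monadic second-order logic, and hence decidable [14]. So regularity is semidecidable, and it is decidable exactly when some computable function of the size of a scheme bounds the number of subtrees of its value tree whenever that number is finite. By Theorem 3, such a function cannot be primitive recursive. By Theorem 1, it would also decide termination for the programs of Definition 1, and we do not know whether that problem is decidable.

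Our construction uses function parameters with two arguments and unboundedly long sequences of silent steps. It would be interesting to know whether regularity becomes elementary when all function parameters are unary, or when the automaton has no $\varepsilon$-moves.

## A Omitted Proofs

### A.1 Proof of Lemma 1

(1) Take a node of $\alpha$ labelled $x$. The subtrees of $\alpha(s)$ and $\alpha(t)$ at this node are $s$ and $t$.

(2) The trees $\alpha(s)$ and $\alpha(t)$ can differ only inside the substituted copies of $s$ and $t$. These copies are rooted at depth at least $\delta(\alpha)$.

(3) By (2), $\alpha^n(s)\equiv_n\alpha^n(t)$ for all trees $s,t$. Hence the trees $\alpha^n(\bot)$ stabilize at every depth, and their limit is a fixed point of $\alpha$. The limit is total, because $\bot$ occurs in $\alpha^n(\bot)$ only at depth at least $n$. Every fixed point $t$ satisfies $t=\alpha^n(t)\equiv_n\alpha^n(\bot)$ for all $n$, so it equals this limit.

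(4) After a substitution into a tree $u$, every subtree is either the instance of a subtree of $u$ or a subtree of a substituted tree. This proves the first claim.

For the second, let $t=\mathrm{fix}(\alpha)$. Consider the trees $\gamma(t)$, where $\gamma\neq x$ is a subtree of $\alpha$. They include $t=\alpha(t)$. Each child of such a tree is again of this form or equals $t$. So these trees include all subtrees of $t$, and there are finitely many of them if $\alpha$ is regular. ∎

### A.2 Proof of Lemma 2

This is Moore's partition refinement argument [8, 9]. Consider the relations $\equiv_j$ on the set of subtrees of $t$. Each of them refines the previous one. Two subtrees are related by $\equiv_{j+1}$ exactly when their root labels agree and their corresponding children are related by $\equiv_j$. Therefore, if $\equiv_j$ and $\equiv_{j+1}$ coincide, then all later relations coincide with them, and $\equiv_j$ is equality.

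As $s\ne s'$ and $s\equiv_ns'$, this cannot happen for any $j\le n$. The relation $\equiv_0$ has one class, so $\equiv_{n+1}$ has at least $n+2$ classes. ∎
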